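\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\mathbf{n}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\divo}{\operatorname{div}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[Inclusion principle for crystalline Brakke flows]
{The inclusion principle for Brakke solutions of the crystalline mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

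\begin{abstract}
Brakke solutions of the anisotropic mean curvature flow are studied in any dimension for a surface tension given by an arbitrary norm, which may be crystalline. For the natural mobility it is shown that every compactly supported Brakke flow remains in the level set flow and that the distance between two Brakke flows does not decrease. Hence an evolving set satisfying Brakke's inequality is unique as long as there is no fattening. No rectifiability or density bound is assumed. The mobility cannot be arbitrary: for an octahedral Wulff shape and a different mobility, two distinct solutions starting from one convex polytope are constructed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider hypersurfaces in $\Rn$, $n\ge2$, that move by the law
\begin{equation}\label{mcf}
V=\beta(\n)\,\kappa_\sigma .
\end{equation}
Here $V$ is the velocity along the unit normal $\n$, the surface tension $\sigma$ and the mobility $\beta$ are norms, and formally $\kappa_\sigma=-\divo\nabla\sigma(\n)$. The mobility $\beta=\sigma$ is called \emph{natural}. We assume neither smoothness nor strict convexity of $\sigma$. The case of main interest is the \emph{crystalline} one, in which the Wulff shape $W=\{\sigma^\circ\le1\}$ is a polytope; $\sigma^\circ$ denotes the dual norm.

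Weak solutions of \eqref{mcf} are of two kinds. Level set solutions rest on the comparison principle and are unique. Solutions in the sense of Brakke rest on the dissipation of surface energy; they allow junctions and multiplicities and need not be unique. For the Euclidean norm the two are linked by Ilmanen's inclusion theorem \cite{I}: every Brakke flow is contained in the level set flow. Our aim is to prove this for every norm. The two notions of solution are recalled in Section~\ref{se:weak}.

\begin{theorem}\label{th:main}
Let $\sigma$ be any norm on $\Rn$ and let $\beta=\sigma$. Let $\{\mu_t\}_{t\ge0}$ be a Brakke flow for \eqref{mcf} with $\supp\mu_0$ compact. If $u$ is a level set solution whose initial data vanish on $\supp\mu_0$, then
\[
\supp\mu_t\subset\{u(\cdot,t)=0\}\qquad\text{for all }t\ge0 .
\]
If $\{\mu_t'\}$ is a second such Brakke flow, then the $\sigma^\circ$-distance between $\supp\mu_t$ and $\supp\mu'_t$ is non-decreasing in $t$.
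\end{theorem}

For evolving sets this yields a uniqueness result.

\begin{corollary}\label{co:unique}
In the setting of Theorem~\ref{th:main}, let $E_t$ be sets of finite perimeter such that $\partial^*E_t\subset\supp\mu_t$ and $t\mapsto1_{E_t}$ is continuous in $L^1(\Rn)$. Suppose that $E_0=\{u(\cdot,0)<0\}$ and $\liminf_{|x|\to\infty}u(x,0)>0$. Then, up to null sets,
\[
\{u(\cdot,t)<0\}\subset E_t\subset\{u(\cdot,t)\le0\}\qquad\text{for all }t\ge0 .
\]
In particular, $E_t$ is uniquely determined whenever $|\{u(\cdot,t)=0\}|=0$.
\end{corollary}

Both statements are false for general mobilities.

\begin{theorem}\label{th:nonunique}
Let $n=3$, $\sigma(p)=\max(|p_1|+|p_2|,|p_3|)$ and $\beta(p)=|p_1|+|p_2|+|p_3|$. There are two different evolutions of Lipschitz domains on the time interval $[0,1/4]$ that start from the same convex polytope, satisfy \eqref{mcf} almost everywhere, and whose surface energy measures are Brakke flows with equality in Brakke's inequality. There are also two such evolutions whose boundaries are disjoint at $t=0$ and intersect at $t=1/4$.
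\end{theorem}

The classical proof of the inclusion theorem inserts a function of the distance to a smooth barrier into Brakke's inequality, and integrates by parts with the help of the barrier's normal field. For a general norm such barriers are not available, since the Cahn--Hoffman field of a level set solution is only known to be bounded and measurable. Moreover, the crystalline curvature is nonlocal on facets, and a Brakke flow comes with its own selection $\xi\in\partial\sigma(\n)$, which is not assumed to be the canonical one.

We therefore build a Cahn--Hoffman field for the distance function out of the Brakke flow itself. We approximate the distance to $\supp\mu_t$ by
\[
d_\e(y,t)=-\e\log\int e^{-c(y-x)/\e}\,d\mu_t(x),
\]
where $c$ is a rounded version of $\sigma^\circ$, and we average a modification of $\xi$ with the same weight. The divergence of this average can be computed from the first variation formula, and Brakke's inequality bounds it by $\partial_td_\e$ up to a small error (Theorem~\ref{th:distance}). The resulting field need not have divergence bounded from above, which is required in the comparison principle of \cite{CMP}. We prove a comparison principle without this requirement (Theorem~\ref{th:comparison}). Both steps use that $\sigma$ is even. We do not treat driving force terms, and we do not discuss the existence of Brakke flows.

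\subsection*{Literature overview}
Crystalline curvature flows go back to Angenent and Gurtin \cite{AG} and Taylor \cite{T}. In dimension three facets may break \cite{BNP}, so that weak formulations are needed even for polyhedra. A level set theory in the plane was developed in \cite{GG}. In higher dimensions, Chambolle, Morini and Ponsiglione \cite{CMP} proved existence and uniqueness up to fattening for every norm and the natural mobility, and this was extended to other convex mobilities in \cite{CMNP}. A viscosity theory for purely crystalline $\sigma$ is due to Giga and Po\v{z}\'ar \cite{GP1,GP2}.

Varifold solutions of the isotropic flow were introduced by Brakke \cite{B}. The inclusion theorem was proved in \cite{I} and extended to higher codimension by Ambrosio and Soner \cite{AS}. For smooth elliptic integrands, a maximum principle for stationary varifolds is due to Solomon and White \cite{SW}. Weak-strong uniqueness for distributional solutions of Luckhaus--Sturzenhecker type \cite{LS} was proved for smooth uniformly convex surface tensions by Laux, Stinson and Ullrich \cite{LSU}. They need only a global dissipation inequality, but their result applies while a smooth solution exists. We know of no earlier inclusion theorem for a nonsmooth surface tension.

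Several of our tools are borrowed. The formula for $d_\e$ is the Laplace approximation of a distance, familiar from Varadhan's work \cite{V}. The description of a flow by a differential inequality for its distance function is due to Soner \cite{S} and, in the form used here, to \cite{CMP}. From \cite{CMP} we also take the idea of an integral estimate for the sum of two distance functions. Lemma~\ref{le:barrier} adapts Brakke's sphere barrier.

\medskip
Section~\ref{se:weak} contains the definitions and Section~\ref{se:comparison} the comparison principle. In Section~\ref{se:distance} we study the distance to a Brakke flow and deduce Theorem~\ref{th:main} and Corollary~\ref{co:unique}. Theorem~\ref{th:nonunique} is proved in Section~\ref{se:nonunique}. Appendix~\ref{se:gauge} verifies the regularity of the function $c$.

\section{Weak solutions}\label{se:weak}

Throughout, $\dist$ is measured in the norm $\sigma^\circ$, the distance to the empty set is $+\infty$, and $B_\delta$ is the closed Euclidean ball of radius $\delta$ about the origin.

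\subsection{Brakke flows}
We normalize normal vectors by $\sigma(\nu)=1$ and set
\[
\mathcal P:=\{(\nu,\xi):\ \sigma(\nu)=1,\ \xi\in W,\ \xi\cdot\nu=1\}.
\]
Thus $\xi\in\partial\sigma(\nu)$ for $(\nu,\xi)\in\mathcal P$. Since $\sigma$ is even,
\begin{equation}\label{even}
|p\cdot\xi|\le\sigma(p)\qquad\text{for all }p\in\Rn,\ \xi\in W .
\end{equation}

\begin{definition}\label{de:brakke}
A family $\{\mu_t\}_{t\ge0}$ of Radon measures on $\Rn$ is a \emph{Brakke flow} for \eqref{mcf} if there is a Borel family of measures $\Lambda_t$ in the variables $(x,\nu,\xi,\kappa)\in\Rn\times\mathcal P\times\R$ with the following properties. The $x$-marginal of $\Lambda_t$ is $\mu_t$ for a.e.\ $t$, and $\int_0^R\int_{|x|\le R}(1+\kappa^2)\,d\Lambda_t\,dt<\infty$ for all $R$. For a.e.\ $t$ and all $X\in C_c^1(\Rn;\Rn)$,
\begin{equation}\label{first-var}
\int\big(\divo X-\nu\cdot(\nabla X)\xi+\kappa\,\nu\cdot X\big)\,d\Lambda_t=0 .
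\end{equation}
For all $0\le t_1<t_2$ and all nonnegative $\phi\in C_c^1(\Rn\times[0,\infty))$,
\begin{equation}\label{brakke}
\int\phi(\cdot,t)\,d\mu_t\,\Big|_{t=t_1}^{t=t_2}\le\int_{t_1}^{t_2}\!\!\int\Big(\partial_t\phi+\beta(\nu)\kappa\,(\xi\cdot\nabla\phi-\kappa\phi)\Big)\,d\Lambda_t\,dt .
\end{equation}
\end{definition}

Here $(\nabla X)\xi$ is the derivative of $X$ in the direction $\xi$. For a smooth $\sigma$ and a smooth solution $\Gamma_t$ of \eqref{mcf}, one takes $\mu_t=\sigma(\n)\mathcal H^{n-1}|_{\Gamma_t}$, $\nu=\n/\sigma(\n)$, $\xi=\nabla\sigma(\n)$ and $\kappa=\kappa_\sigma$. Then \eqref{first-var} is the first variation formula and \eqref{brakke} holds with equality. The definition also admits multiplicities and non-rectifiable measures, and $\nu,\xi,\kappa$ need not be functions of $x$.

Except in Section~\ref{se:nonunique} we assume $\beta=\sigma$, so that $\beta(\nu)=1$ in \eqref{brakke}.

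We shall use \eqref{first-var} in the following form. There is a constant $C_0$, depending only on $\sigma$, such that for nonnegative $\phi\in C_c^1(\Rn)$ and Lipschitz $Y:\Rn\to\Rn$,
\begin{equation}\label{lip-var}
\Big|\int\big(\nabla\phi\cdot Y-(\nu\cdot Y)(\xi\cdot\nabla\phi)+\kappa\phi\,\nu\cdot Y\big)\,d\Lambda_t\Big|\le C_0\Lip(Y)\int\phi\,d\mu_t .
\end{equation}
For $Y\in C^1$ take $X=\phi Y$. The general case follows by mollification, because no derivative of $Y$ appears on the left.

\subsection{Level set solutions}
For a closed set $M\subset\Rn\times[0,\infty)$ we write $M_t$ for its slice at time $t$, and we put $T_M:=\sup\{t:M_t\ne\emptyset\}$. The function $d(x,t):=\dist(x,M_t)$ is lower semicontinuous.

\begin{definition}\label{de:super}
A closed set $M\subset\Rn\times[0,\infty)$ is a \emph{superflow} if:
\begin{enumerate}
\item[(a)] there is $C$ such that $d(x,t)\ge d(x,s)-C\sqrt{t-s}$ for all $x$ and $0\le s\le t$;
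\item[(b)] on the open set $\{d>0,\ 0<t<T_M\}$ there is a measurable field $z$ with values in $W$ such that $z\cdot\nabla d=1$ a.e.\ and $\partial_td\ge\divo z$ in the sense of distributions.
\end{enumerate}
\end{definition}

By (a), the function $d$ is left continuous in $t$ and locally bounded for $t<T_M$, and an empty slice stays empty. Also $M_t\subset M_0+C\sqrt t\,W$.

The supersolutions of \cite[Definition~2.1]{CMP} are superflows. Indeed, (b) is part of their definition, which asks in addition for an upper bound on $\divo z$. By \cite[Lemma~3.2]{CMP} they satisfy the inequality in (a) when $t-s$ is at most a fixed multiple of $d(x,s)^2$, and hence always after enlarging $C$. The only fact that we need about level set solutions is the following.

\begin{proposition}[\cite{CMP,CMNP}]\label{pr:level}
Let $\beta=\sigma$ and let $u_0$ be uniformly continuous. The level set solution $u$ of \eqref{mcf} with $u(\cdot,0)=u_0$ is continuous, and for a.e.\ $\lambda\in\R$ both $\{u\le\lambda\}$ and $\{u\ge\lambda\}$ are superflows.
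\end{proposition}

\section{Comparison principle}\label{se:comparison}

\begin{theorem}[Comparison principle]\label{th:comparison}
Let $M$ and $N$ be superflows with $M_0$ compact. Then $\Delta(t):=\dist(M_t,N_t)$ is non-decreasing.
\end{theorem}

We shall turn each distance function into a supersolution of the anisotropic heat equation on the whole space. This uses the following chain rule.

\begin{lemma}\label{le:chain}
Suppose that $v$, $\nabla v$ and $Y$ are locally bounded on an open subset of $\Rn\times\R$ and that $\partial_tv\ge\divo Y$ there. If $\gamma=\gamma(s,t)$ is of class $C^2$ and $\gamma_s\ge0$, then
\[
\partial_t[\gamma(v,t)]\ge\divo(\gamma_sY)-\gamma_{ss}\,Y\cdot\nabla v+\gamma_t ,
\]
where the derivatives of $\gamma$ are evaluated at $(v,t)$.
\end{lemma}

\begin{proof}
The space-time mollifications of $v$ and $Y$ satisfy the hypothesis pointwise, and hence also the conclusion. The mollifications of $v$, $\nabla v$ and $Y$ converge a.e.\ and are locally uniformly bounded, so we can pass to the limit.
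\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comparison}]
Let $d_1,d_2$ be the distance functions of $M,N$, and let $z_1,z_2$ be their fields. Fix $t_0<t_1$ such that $M_{t_1}$ and $N_{t_1}$ are nonempty. Put $\tau=t_1-t_0$ and $A=\tau^{-1/2}$.

Choose a smooth function $\vartheta$ on $\R$ with $0\le\vartheta'\le1$, $\vartheta=0$ on $(-\infty,1]$ and $\vartheta'=1$ on $[2,\infty)$. Let $k(s)=\int_s^\infty e^{-\vartheta}$. Then $0<k(s)\le e^{2-s}$ and $0\le k''\le-k'\le1$. The function
\[
\gamma(s,t):=s+A^{-1}k\big(As-A^2(t-t_0)\big)
\]
satisfies $\gamma\ge s$, $\gamma_s\ge0$ and $\gamma_t\ge\gamma_{ss}$. Moreover, $\gamma_s=0$ and $\gamma_t=A$ when $s\le1/A$ and $t\ge t_0$. We set $v_i=\gamma(d_i,t)$, $\lambda_i=\gamma_s(d_i,t)$ and $Y_i=\lambda_iz_i$, with $Y_i=0$ on $\{d_i=0\}$.

\emph{Step 1.} We claim that
\begin{equation}\label{global}
\partial_tv_i\ge\divo Y_i\qquad\text{in }\Rn\times(t_0,t_1).
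\end{equation}
On $\{d_i>0\}$ this follows from Lemma~\ref{le:chain}. Since $d_i$ may jump in time, the extension across $\{d_i=0\}$ needs an argument. We drop the index $i$.

Fix $x_0$, and let $\varrho=1/(4A)$, $B=\{x:\sigma^\circ(x-x_0)<\varrho\}$ and $\bar v=v-\gamma(0,t)\ge0$. It suffices to show that for nonnegative $\varphi\in C_c^\infty(B\times(t_0,t_1))$ the function
\[
G(t):=\int\big(-\bar v\,\partial_t\varphi+Y\cdot\nabla\varphi+A\varphi\big)\,dx
\]
has nonnegative integral. At times when $d(x_0,t)<3\varrho$ we have $\bar v=0$ and $Y=0$ on $B$. Hence $G\ge0$ outside the open set $J=\{t\in(t_0,t_1):d(x_0,t)>2\varrho\}$.

Let $I=(s_1,s_2)$ be a component of $J$. Then $d>0$ on $B\times I$, so
\[
\int\chi G\,dt\ge\iint\chi'\,\bar v\varphi\,dx\,dt\qquad\text{for nonnegative }\chi\in C_c^\infty(I).
\]
The product $\bar v\varphi$ vanishes for $t$ slightly below $s_2$. This is clear if $s_2=t_1$. Otherwise $d(x_0,s_2)\le2\varrho$, and it follows from Definition~\ref{de:super}(a). We may therefore let $\chi\to1_I$ in such a way that $\chi'\bar v\varphi\ge0$, and we obtain $\int_IG\ge0$. Summing over the components proves \eqref{global}.

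\emph{Step 2.} Let $v=v_1+v_2$ and $Y=Y_1+Y_2$. Since $\sigma(\nabla d_i)\le1$, \eqref{even} gives
\[
Y\cdot\nabla v\ge\lambda_1^2+\lambda_2^2-2\lambda_1\lambda_2\ge0 .
\]
We apply Lemma~\ref{le:chain} to $v$ and the concave non-decreasing function $s\mapsto-(\Delta(t_0)-s)_+^3$. All terms are supported in $\{d_1\le\Delta(t_0)\}$, which is bounded for $t\le t_1$. Thus
\[
\frac d{dt}\int(\Delta(t_0)-v)_+^3\,dx\le0\qquad\text{in }\mathcal D'(t_0,t_1).
\]
The integral tends to zero as $t\searrow t_0$, because $v\ge d_1+d_2\ge\Delta(t_0)-2C\sqrt{t-t_0}$. Hence $v\ge\Delta(t_0)$ for a.e.\ $t$, and by left continuity also for $t=t_1$.

At the midpoint of a shortest segment between $M_{t_1}$ and $N_{t_1}$ we have $d_1,d_2\le\Delta(t_1)/2$. Therefore
\begin{equation}\label{one-step}
\Delta(t_0)\le2\gamma\big(\Delta(t_1)/2,t_1\big)\le\Delta(t_1)+2e^3\sqrt\tau\,\exp\Big(-\frac{\Delta(t_1)}{2\sqrt\tau}\Big).
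\end{equation}

\emph{Step 3.} Let $s<t$. We may assume that $\Delta(t)<\infty$ and $\Delta_0:=\Delta(s)>0$. Divide $[s,t]$ into $m$ intervals of length $\tau$. For large $m$, both $2e^3\sqrt\tau$ and
\[
\eta_m:=2e^3m\sqrt\tau\,e^{-\Delta_0/(4\sqrt\tau)}
\]
are at most $\Delta_0/4$. If $\Delta\ge3\Delta_0/4$ at one node, then \eqref{one-step} gives $\Delta\ge\Delta_0/2$ at the next node. Inserting this into \eqref{one-step}, we see that $\Delta$ drops by at most $\eta_m/m$ in that step. By induction $\Delta(t)\ge\Delta_0-\eta_m$, and $\eta_m\to0$ as $m\to\infty$.
\end{proof}

\section{Distance to a Brakke flow}\label{se:distance}

In this section $\{\mu_t\}$ is a Brakke flow with $\beta=\sigma$ and $\supp\mu_0$ compact. We denote by $M$ the closure of $\{(x,t):x\in\supp\mu_t\}$.

\begin{theorem}\label{th:distance}
We have $M_0=\supp\mu_0$, and for every $\delta>0$ the set $M^\delta:=M+(B_\delta\times\{0\})$ is a superflow.
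\end{theorem}

The distance to $M_t^\delta$ is $\min_{x\in M_t}c(\cdot-x)$, where
\[
c(x):=\dist(x,B_\delta)=\min\{s\ge0:x\in sW+B_\delta\}.
\]
The reason for adding $B_\delta$ is that both the gradient of $c$ and a Cahn--Hoffman field for $c$ are Lipschitz away from $B_\delta$. The following lemma is proved in Appendix~\ref{se:gauge}.

\begin{lemma}\label{le:gauge}
On $\{c>0\}$ the function $c$ has a Lipschitz gradient, and $\sigma(\nabla c)=1$. There is a Lipschitz map $\Xi:\Rn\to\Rn$, with Lipschitz constant independent of $\delta$, such that $\Xi(x)\in c(x)W$ for all $x$ and $\Xi\cdot\nabla c=c$ on $\{c>0\}$.
\end{lemma}

\subsection{One-sided H\"older bound in time}

\begin{lemma}\label{le:barrier}
There is $C_1$, depending only on $\sigma$, such that for every $y\in\Rn$ the function $g_y(t):=\dist(y,\supp\mu_t)^2+C_1t$ is non-decreasing.
\end{lemma}

\begin{proof}
Fix $s\ge0$ and $0<R<\dist(y,\supp\mu_s)$. For small $\delta$ we have $c(\cdot-y)>R$ on $\supp\mu_s$. Take $C_1>0$ independent of $\delta$ with $C_1\ge2C_0\Lip(\Xi)$, and put
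\[
\ell(x,t)=R^2-c(x-y)^2-C_1(t-s),\qquad Y(x)=-2\Xi(x-y).
\]
Then $\ell\in C^1$ and $Y\cdot\nabla\ell=4c^2$. By \eqref{even}, the numbers $a=\xi\cdot\nabla\ell$ and $b=\nu\cdot Y$ satisfy $|a|,|b|\le2c$, so that $(a-b)^2\le2(4c^2-ab)$. Inequality \eqref{lip-var} with $\phi=3\ell_+^2$ gives
\[
\int\big(6\ell_+(4c^2-ab)+3\kappa\ell_+^2b\big)\,d\Lambda_t\le3C_1\int\ell_+^2\,d\mu_t .
\]
Hence for $\phi=\ell_+^3$ the inner integral on the right of \eqref{brakke} is at most
\[
\int\big(3\kappa\ell_+^2(a-b)-\kappa^2\ell_+^3-6\ell_+(4c^2-ab)\big)\,d\Lambda_t
\le\int\ell_+\Big(\frac94(a-b)^2-6(4c^2-ab)\Big)\,d\Lambda_t\le0 .
\]
Thus $\ell(\cdot,t)\le0$ on $\supp\mu_t$ for $t\ge s$. Since $c\le\sigma^\circ$, we obtain $\dist(y,\supp\mu_t)^2\ge R^2-C_1(t-s)$, and the lemma follows.
\end{proof}

By the definition of $M$ and the monotonicity of $g_y$, the quantity $\dist(y,M_t)^2+C_1t$ equals $g_y(t-)$ for $t>0$ and $g_y(0)$ for $t=0$. This has the following consequences.
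\begin{itemize}
\item $M_0=\supp\mu_0$, and $M_t=\supp\mu_t$ for all but countably many $t$. For the latter, use a countable dense set of points $y$.
\item $M$, and therefore $M^\delta$, satisfies Definition~\ref{de:super}(a). In particular $M$ is bounded on bounded time intervals.
\item $\mu_t\neq0$ for $t<T_M$. The mass $\mu_t(\Rn)$ is finite, and it is non-increasing by \eqref{brakke}.
\end{itemize}

\subsection{Proof of Theorem~\ref{th:distance}}
It remains to verify Definition~\ref{de:super}(b). Fix $\delta>0$, and let
\[
d(y,t)=\min_{x\in M_t}c(y-x),\qquad O=\{d>0,\ 0<t<T_M\}.
\]
For $(y,t)\in O$ and $0<\e<1/8$ define
\[
\phi(x)=e^{-c(y-x)/\e},\qquad Z=\int\phi\,d\mu_t,\qquad d_\e=-\e\log Z,\qquad\av{F}=\frac1Z\int F\phi\,d\Lambda_t .
\]
We work on an open cylinder $Q$ with compact closure in $O$. The constants $C_2,C_3,\dots$ may depend on $Q$ and $\delta$, but not on $\e$. There is $r>0$ such that $c(y-x)\ge2r$ whenever $(y,t)\in\overline Q$ and $x\in M_t$. After multiplication by a cutoff function that equals one near these points $x$, the function $\phi$ is therefore admissible in \eqref{brakke} and \eqref{lip-var}.

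The functions $d_\e$ are bounded on $Q$ uniformly in $\e$. Whenever $M_t=\supp\mu_t$, Laplace's principle shows that $d_\e(y,t)\to d(y,t)$ as $\e\to0$, and that the probability measures $Z^{-1}\phi\,\mu_t$ concentrate on the set where $c(y-\cdot)$ attains its minimum over $M_t$.

We use the notation
\[
q=\nabla c(y-x),\qquad\xi_0=\frac{\Xi(y-x)}{c(y-x)},\qquad a=\xi\cdot q,\qquad\alpha=1-|a| .
\]
Then $\xi_0\in W$, $\xi_0\cdot q=1$ and $0\le\alpha\le1$. For any $b\in[-1,1]$, minimizing in $\kappa$ gives
\begin{equation}\label{square}
\e\kappa^2-\kappa(a-b)-\frac{ab}\e\ \ge\ -\frac{(a+b)^2}{4\e}\ \ge\ -\frac1\e\Big(1-\frac\alpha2\Big)^2 .
\end{equation}

\emph{Step 1: the time derivative.} Let $D:=\av{\e\kappa^2-\kappa a}\in L^1(Q)$. Since $\nabla_x\phi=q\phi/\e$, inequality \eqref{brakke} implies $\partial_tZ\le-ZD/\e$. For fixed $\e$, the function $Z$ lies between two positive constants on $Q$. Mollifying in time, dividing by the mollified $Z$ and passing to the limit, we get
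\begin{equation}\label{time}
\partial_td_\e\ge D\qquad\text{in }\mathcal D'(Q).
\end{equation}

\emph{Step 2: a bound for $\alpha$.} The field $\Xi/\max(c,r)$ is Lipschitz on $\Rn$, so \eqref{lip-var} applies with $Y=\xi_0$. With $b_0=\nu\cdot\xi_0\in[-1,1]$ it gives
\[
\av{\frac{1-ab_0}\e+\kappa b_0}\le C_2 .
\]
We add $D$ to both sides and use \eqref{square}. Since $1-(1-\alpha/2)^2\ge\alpha/2$, this yields
\begin{equation}\label{tilt}
0\le\av\alpha\le2\e\,(D+C_2).
\end{equation}

\emph{Step 3: the vector field.} Let $\theta=\e^{1/3}$. Let $\chi$ be the continuous odd function that vanishes on $[0,1-2\theta]$, equals $1$ on $[1-\theta,\infty)$ and is affine in between. Define
\[
\zeta:=\chi(a)\,\xi+(1-|\chi(a)|)\,\xi_0,\qquad z_\e(y,t):=\av\zeta .
\]
Since $W=-W$, both $\zeta$ and $z_\e$ take values in $W$. Also
\begin{equation}\label{zeta-q}
\zeta\cdot q=1-|\chi(a)|\,\alpha .
\end{equation}
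By Lemma~\ref{le:gauge}, $\zeta$ is Lipschitz in $y$ with constant of order $1/\theta$. It is locally constant in $y$ where $\alpha<\theta$. Hence $|\divo_y\zeta|\le C_3\alpha/\theta^2$ almost everywhere.

We differentiate under the integral sign, using $\nabla_y\phi=-q\phi/\e$, and find that a.e.\ in $Q$
\[
\divo z_\e=\av{\divo_y\zeta}-\frac1\e\big(\av{\zeta\cdot q}-z_\e\cdot\av q\big).
\]
Next we use \eqref{lip-var} with the \emph{constant} field $Y=z_\e(y,t)$. Writing $b=\nu\cdot z_\e(y,t)\in[-1,1]$, we obtain $z_\e\cdot\av q=\av{ab-\e\kappa b}$. Together with \eqref{square} and \eqref{zeta-q}, this gives
\begin{align*}
D-\divo z_\e&=\av{\e\kappa^2-\kappa(a-b)+\frac{\zeta\cdot q-ab}\e}-\av{\divo_y\zeta}\\
&\ge\frac1\e\av{(1-|\chi(a)|)\,\alpha-\frac{\alpha^2}4}-\frac{C_3}{\theta^2}\av\alpha .
\end{align*}
The function in the first average on the last line is nonnegative where $\alpha\ge2\theta$, because $\chi(a)=0$ there. Elsewhere it is at least $-\theta\alpha/2$. By \eqref{tilt} and $\e=\theta^3$,
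\[
\divo z_\e\le D+\Big(\frac\theta{2\e}+\frac{C_3}{\theta^2}\Big)\av\alpha\le D+C_4\theta\,(D+C_2).
\]
In view of \eqref{time},
\[
\divo z_\e\le(1+C_4\theta)\,\partial_td_\e+C_2C_4\theta\qquad\text{in }\mathcal D'(Q).
\]
The definition of $z_\e$ does not depend on $Q$. Along a subsequence, $z_\e$ converges weakly$^*$ in $L^\infty(O)$ to a field $z$ with values in $W$. We conclude that $\divo z\le\partial_td$ in $O$.

\emph{Step 4: the identity $z\cdot\nabla d=1$.} For nonnegative $\varphi\in C_c^\infty(Q)$, \eqref{time} and \eqref{tilt} give
\[
\iint\varphi\av\alpha\le2\e\iint(C_2\varphi-d_\e\,\partial_t\varphi)\longrightarrow0 .
\]
So $\av\alpha\to0$ in $L^1_{\rm loc}(O)$.

For a.e.\ $(y,t)\in O$ we have $M_t=\supp\mu_t$ and $d(\cdot,t)$ is differentiable at $y$. If $x$ minimizes $c(y-\cdot)$ over $M_t$, then $c(\cdot-x)$ touches $d(\cdot,t)$ from above at $y$, and so $\nabla c(y-x)=\nabla d(y,t)$. The concentration of $Z^{-1}\phi\,\mu_t$ on these points implies $\av{|q-\nabla d|}\to0$ a.e.\ in $O$. By \eqref{zeta-q},
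\[
1\ge z_\e\cdot\nabla d\ge1-\av\alpha-\max_{w\in W}|w|\,\av{|q-\nabla d|}.
\]
The right-hand side tends to $1$ in $L^1_{\rm loc}(O)$. Thus $z\cdot\nabla d=1$ a.e., and Theorem~\ref{th:distance} is proved.\qed

\medskip
We can now prove the results on inclusion and uniqueness.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\lambda>0$ be such that $N=\{u\ge\lambda\}$ is a superflow. The compact set $M_0=\supp\mu_0$ is disjoint from $N_0$, so $\dist(M_0^\delta,N_0)>0$ for small $\delta$. Theorems~\ref{th:comparison} and~\ref{th:distance} show that $M\cap N=\emptyset$. By Proposition~\ref{pr:level} we can let $\lambda\searrow0$, and we find $u\le0$ on $M$. The sets $\{u\le-\lambda\}$ give $u\ge0$ on $M$ in the same way.

Let $M'$ be the space-time support of the second flow. We apply Theorem~\ref{th:comparison} to $M^\delta$ and $(M')^\delta$ and let $\delta\to0$. This gives
\[
\dist(\supp\mu_t,\supp\mu_t')\ge\dist(M_t,M_t')\ge\dist(\supp\mu_0,\supp\mu_0').
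\]
Both flows can be restarted at any time, so the distance is non-decreasing.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:unique}]
Fix $T>0$, and let $U$ be a connected component of $\{u\ne0\}\cap(\Rn\times[0,T])$. By Theorem~\ref{th:main}, the reduced boundaries $\partial^*E_t$ do not meet $U$. Since $t\mapsto1_{E_t}$ is continuous in $L^1$, there is a constant that equals $1_{E_t}$ a.e.\ on every time slice of $U$. It therefore suffices to show that $U$ meets $\{t=0\}$.

Suppose that it does not. For a suitable small $\lambda>0$, the set $\{u\le\lambda\}$ is a superflow with bounded initial slice. Hence $u>0$ on $(\Rn\setminus B_R)\times[0,T]$ for some $R$, and $U$ must be bounded. Assume that $u>0$ on $U$; the other case is the same. Choose $\lambda'>0$ such that $\{u\ge\lambda'\}$ is a superflow that meets $U$. The set $U\cap\{u\ge\lambda'\}$ is compact, so it contains a point $(x,t)$ with least time $t>0$. By Definition~\ref{de:super}(a), the set $\{u\ge\lambda'\}$ has points at earlier times arbitrarily close to $(x,t)$. These points lie in $U$, which is a contradiction.
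\end{proof}

\section{Proof of nonuniqueness with a different mobility}\label{se:nonunique}

Let $\sigma$ and $\beta$ be as in Theorem~\ref{th:nonunique}. The Wulff shape is the octahedron
\[
W=\{\max(|x_1|,|x_2|)+|x_3|\le1\}.
\]
We write $y=x_3$ and consider domains $E_t=\{\max(|x_1|,|x_2|)<r(y,t)\}$. For $0\le t\le1/4$ let $R=\sqrt{1-2t}$, and define
\[
r^{(1)}=\min\big(R,(4R-|y|)_+\big),\qquad r^{(2)}=\min\big(r^{(1)},\rho\big),\qquad\rho=\frac14+\sqrt{\frac9{16}-2t+\frac{|y|}2}\,.
\]
The first profile describes a square prism with two pyramidal caps $\{3R<|y|<4R\}$. One checks that $\rho<R$ exactly when $|y|<1-R$, and that $1-R<3R$. So the two profiles agree at $t=0$, and for $t>0$ the second one has a groove around the middle of the prism. Since $\rho\ge1/2$, we have $|\rho_y|=1/(4\rho-1)\le1$, and
\begin{equation}\label{groove}
\rho_t=-\frac1{\rho-1/4}=-\frac{1+|\rho_y|}\rho .
\end{equation}

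\begin{proof}[Proof of Theorem~\ref{th:nonunique}]
Let $r$ be either profile. Let $\omega(\theta)$ be the counterclockwise arclength parametrization of the boundary of $[-1,1]^2\times\{0\}$, and let $N(\theta)$ be its outer unit normal in that plane. Then $N\cdot\omega=1$. The surface $\partial E_t$ is parametrized by $(\theta,y)\mapsto r\omega+ye_3$, and $\tau=r_y\omega+e_3$ is tangent to it. The vector $\nu=N-r_ye_3$ is an outer normal with $\sigma(\nu)=1$, because $|r_y|\le1$. The surface energy measure is $d\mu_t=r\,d\theta\,dy$.

Let $h=(|y|-3R)_+\operatorname{sign}(y)/R$, and set
\[
\xi=\omega+h\tau,\qquad\kappa=-\frac{1+(rh)_y}r .
\]
We have $\xi=(1-|h|)\omega+he_3$, so $(\nu,\xi)\in\mathcal P$. On the caps $\kappa=-2/R$, and elsewhere $\kappa=-1/r$. Since $\beta(\nu)=1+|r_y|$ and $R'=-1/R$, \eqref{groove} shows that
\begin{equation}\label{law}
r_t=\beta(\nu)\kappa\qquad\text{a.e.\ on }\{r>0\}.
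\end{equation}
This is \eqref{mcf}, with $\kappa$ as the curvature.

We verify \eqref{first-var}. Let $\omega^\perp=e_3\times\omega$. The basis dual to $(\omega,\omega',\tau)$ is $(\nu,\omega^\perp,e_3)$. Denoting by $\partial_\theta$ and $\partial_y$ the derivatives along the parametrization, we get
\[
\divo X-\nu\cdot(\nabla X)\xi=\frac1r\,\omega^\perp\cdot\partial_\theta X+\partial_yX_3-h\,\nu\cdot\partial_yX .
\]
We multiply by $r$ and integrate by parts. We use that $(\omega^\perp)'=-N$, that $\nu$ does not depend on $y$ on each cap, and that $rh$ vanishes at both ends of each cap. The result is
\[
\iint\big(1+(rh)_y\big)\,\nu\cdot X\,d\theta\,dy=-\int\kappa\,\nu\cdot X\,d\mu_t ,
\]
which is \eqref{first-var}.

Next, $r$ is Lipschitz, so for a.e.\ $t$
\[
\frac d{dt}\int\phi\,d\mu_t=\iint_{\{r>0\}}\big(r\,\partial_t\phi+r\,r_t\,\omega\cdot\nabla\phi+r_t\phi\big)\,d\theta\,dy .
\]
By \eqref{law}, the inner integral on the right of \eqref{brakke} differs from this by $\iint r_t\,\partial_y(rh\phi)\,d\theta\,dy$. This term is zero, because $r_t$ is constant on each cap. Thus \eqref{brakke} holds with equality for both profiles, which proves the first assertion.

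The computation for $r^{(1)}$ remains valid when $R$ is replaced by $\tilde R=\sqrt{7/8-2t}$. The closure of the resulting polytope lies in $E_0$ at $t=0$. At $t=1/4$ we have $1/2<\tilde R<R$ and $3\tilde R>1-R$, while $r^{(2)}$ takes every value in $[1/2,R]$ on $\{|y|\le1-R\}$. Hence the boundary of this polytope meets the grooved surface at $t=1/4$.
\end{proof}

The function $\rho$ solves \eqref{groove} almost everywhere, but it is not a viscosity supersolution at the bottom of the groove, and Brakke's inequality does not detect this. For the natural mobility the corresponding equation is $r_t=-1/r$, which has no such solutions.

\appendix
\section{Regularity of the distance to a ball}\label{se:gauge}

We prove Lemma~\ref{le:gauge}. Let $P_s$ be the Euclidean projection onto $sW$ for $s\ge0$, and set $\Xi(x):=P_{c(x)}x$.

Let $s,s'>0$ and write $P_sx=sw$ with $w\in W$. The vector $x-sw$ lies in the normal cone of $W$ at $w$, so $P_{s'}(x+(s'-s)w)=s'w$. Since $P_{s'}$ is $1$-Lipschitz,
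\[
|P_{s'}x-P_sx|\le2|s-s'|\max_{w\in W}|w| ,
\]
and this extends to $s=0$ by continuity. The function $c$ is $1$-Lipschitz with respect to $\sigma^\circ$. Hence $\Xi$ is Lipschitz with a constant that depends only on $\sigma$.

Suppose that $c(x)>0$. By the minimality in the definition of $c$, the Euclidean distance from $x$ to $c(x)W$ is exactly $\delta$. Thus $m(x):=(x-\Xi(x))/\delta$ is a unit outer normal of $c(x)W$ at $\Xi(x)$. The field $q:=m/\sigma(m)$ is Lipschitz on $\{c>0\}$, and it satisfies $\sigma(q)=1$ and $q\cdot\Xi=c$. Every $x'\in\Rn$ lies in $c(x')W+B_\delta$, so
\[
c(x')\ge q(x)\cdot x'-\delta|q(x)| ,
\]
with equality at $x'=x$. Therefore $q$ is a continuous selection of the subdifferential of the convex function $c$ on $\{c>0\}$. It follows that $\nabla c=q$ there.\qed

\end{document}
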